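\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{A short proof of the super Schottky bound in genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\FM}{\mathfrak M}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
In genus $g\geq4$, the least power of the Schottky ideal that lies in the
super Schottky ideal is the $g$-th. This is due to Felder, Kazhdan and
Polishchuk for odd $g$, to Shen for even $g\geq6$, and to Donagi and Noja
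for $g=4$. The last case was obtained by a first-order analysis of the
Szeg\H{o} kernel near the theta-null divisor. We give a direct proof that
uses no degeneration. One must show that the product of the Szeg\H{o} kernel
and the canonical quadric can be a bivector of rank $6$. We take a curve whose
quadric is a cone, with any spin structure that has no sections, and
evaluate the bivector on two fibers of the trigonal map. The diagonal blocks
of the resulting matrix vanish, and a null vector of an off-diagonal block
would produce a section of the spin bundle. The same evaluation gives an
exact formula for the rank, and recovers the result for all $g\geq4$.
\end{abstract}

\section{Introduction}

All curves are smooth, connected and projective over $\mathbb C$. Let
$\FM_g^{+,0}$ be the open part of supermoduli space lying over the spin
curves $(C,L)$ with $h^0(C,L)=0$. We consider the classical and super period
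maps
\[
p:\MM_g\to\Aa_g,
\qquad
\widetilde p:\FM_g^{+,0}\to\Aa_g .
\]
The Schottky ideal $I_g$ consists of the local functions on $\Aa_g$ that
vanish on the Jacobian locus. The super Schottky ideal $\widetilde I_g$
consists of the local functions $f$ with $\widetilde p^{\,*}f=0$. As usual,
we use symplectic markings to regard these as functions on Siegel space.

A question of Witten and of Felder, Kazhdan and Polishchuk asks for the least
$d$ with
\[
(I_g)^d\subset\widetilde I_g .
\]
Counting odd coordinates gives $d\leq g$. Equality for $g\geq4$ was reached
in three steps.
\begin{itemize}[leftmargin=2em]
\item Felder, Kazhdan and Polishchuk \cite[Theorem~8.3]{FKP} obtained $d=g$
for odd $g$, and $d\geq g-1$ for even $g$, by a calculation at hyperelliptic
curves.
\item Shen \cite{S} obtained $d=g$ for all $g\geq5$, by letting $(C,L)$ tend
to a spin curve with $h^0(C,L)=2$.
\item Donagi and Noja \cite{DN} settled $g=4$, by carrying the same
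degeneration one order further.
\end{itemize}
The purpose of this note is to give a short proof of the last result.

\begin{theorem}[Donagi--Noja]\label{thm:main}
One has $(I_4)^4\subset\widetilde I_4$ and
$(I_4)^3\not\subset\widetilde I_4$. That is, $d=4$ in genus $4$.
\end{theorem}

Our starting point is the same as in \cite{DN,S}. A conormal vector to the
Jacobian locus is a quadric $q$ through the canonical curve. By a formula of
D'Hoker and Phong, the codifferential of $\widetilde p$ sends it to
\[
sq\in\wedge^2V,\qquad V:=H^0(C,L^3),
\]
where $s$ is the Szeg\H{o} kernel. The theorem follows formally once we have
one spin curve of genus $4$ for which $sq$ has rank $6$.

Donagi and Noja start from a cyclic trigonal curve $C$ and take for $L$ its
trigonal line bundle, which is a vanishing theta-null. The Szeg\H{o} kernel
does not exist there, and the rescaled limit of $sq$ has rank only $4$. They
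show that the rank rises in an explicit deformation. This requires the kernel
of a Gaussian map, the variation of that map, a Kodaira--Spencer class, and the
polar coefficient of $s$.

We keep their type of curve but change the spin structure. The trigonal map
$x:C\to\mathbf P^1$ is used only to write the quadric as
\[
q(u,v)=\bigl(x(u)-x(v)\bigr)^2\eta(u)\eta(v),
\]
with $\eta$ a holomorphic differential. For $L$ we take any theta
characteristic without sections. Then $s$ exists, and the values of $sq$ at
the six points of two fibers $D,D'$ of $x$ form a matrix
\[
\begin{pmatrix}0&S\\-S^t&0\end{pmatrix}.
\]
A null vector of $S$ gives a section of $L(D'-D)\cong L$, so $S$ is
invertible and the rank is $6$.

Sections~\ref{sec:background} and~\ref{sec:codifferential} recall standard
material. The rank is computed in Section~\ref{sec:rank}, and the theorem is
deduced in Section~\ref{sec:proof}. Section~\ref{sec:further}, which is not
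needed for Theorem~\ref{thm:main}, applies the same computation to other
curves and to higher genus.

The ingredients of the computation are classical. The invertibility of $S$
also follows from Fay's formula for a determinant of Szeg\H{o} kernels
\cite[Corollary~2.19]{F}, although we prove it directly. Quadrics built from
pencils go back to Andreotti and Mayer \cite{AM}. Evaluating on a canonical
divisor, such as $D+D'$, corresponds to the unitary gauge of superstring
perturbation theory; see for instance \cite{DP2}. What we add is the choice of
spin structure and of evaluation points that makes the rank visible.

\section{Background on spin curves and the Szeg\H{o} kernel}
\label{sec:background}

\subsection{Spin curves}\label{subsec:spin}

A spin curve $(C,L)$ is a curve of genus $g\geq2$ with a theta characteristic
$L$ and an identification $L^2=K_C$. It is even if $h^0(C,L)$ is even. By
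Riemann--Roch, $h^1(C,L)=h^0(C,L)$, and $V=H^0(C,L^3)$ has dimension $2g-2$.

Every nonhyperelliptic curve of genus $4$ has a theta characteristic with
$h^0(C,L)=0$. Indeed, it has $136$ even theta characteristics, all of degree
$3$. On the other hand, at most two line bundles of degree $3$ have
$h^0\geq2$, namely those cut out by the rulings of the canonical quadric
\cite{ACGH}.

\subsection{Kernels on \texorpdfstring{$C\times C$}{C x C}}

Let $\Delta\subset C\times C$ be the diagonal. In the notation of \cite{DW},
put
\[
\OO(a,b,c)=(L^a\boxtimes L^b)(c\Delta).
\]
By the K\"unneth formula, $\Sym^2H^0(C,K_C)$ is the space of symmetric
sections of $\OO(2,2,0)$. Those that vanish on $\Delta$ form the space
$I_2(K_C)$ of quadrics containing the canonical curve. Likewise, $\wedge^2V$ is
the space of skew sections of $\OO(3,3,0)$.

The rank of $\omega\in\wedge^2V$ can be tested by evaluation. Write
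$\omega=\sum M_{kl}\,e_k\boxtimes e_l$ in a basis $(e_k)$ of $V$, so that
$\rk\omega=\rk M$. Choose points $w_1,\dots,w_{2g-2}\in C$ and trivialize the
fibers of $L$ at these points. Then
\begin{equation}\label{eq:evaluation}
\bigl(\omega(w_i,w_j)\bigr)_{i,j}=EME^t,
\qquad E_{ik}=e_k(w_i).
\end{equation}
In particular, if the matrix of values is invertible, then $\rk\omega=2g-2$.

\subsection{The Szeg\H{o} kernel}

Suppose $h^0(C,L)=0$. Then $\OO(1,1,0)$ has no cohomology, so the residue
along $\Delta$ is an isomorphism
\[
H^0\bigl(C\times C,\OO(1,1,1)\bigr)\xrightarrow{\ \sim\ }H^0(C,\OO_C).
\]
The Szeg\H{o} kernel $s$ is the preimage of $1$. It is skew, because $-s(v,u)$
has the same residue as $s(u,v)$. For a fixed point $v$, with the fiber $L_v$
trivialized, $s(\,\cdot\,,v)$ is a meromorphic section of $L$. It has a pole of
order exactly one at $v$ and no other pole.

If $q\in I_2(K_C)$, the vanishing of $q$ on $\Delta$ cancels the pole of $s$.
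The product $sq$ is then holomorphic and skew, so $sq\in\wedge^2V$.

\section{The codifferential of the super period map}
\label{sec:codifferential}

We quote one fact about each period map. Both are also inputs to \cite{DN}.

\subsection{The classical period map}\label{subsec:classical}

Let $\tau$ be a period matrix of a nonhyperelliptic curve $C$. The cotangent
space of Siegel space at $\tau$ is $\Sym^2H^0(C,K_C)$. By the theorems of
Torelli and Max Noether, the Jacobian locus is smooth at $\tau$, with conormal
space $I_2(K_C)$; see \cite{OS}. Hence every $q\in I_2(K_C)$ is the
differential at $\tau$ of a local function $f\in I_g$.

\subsection{The super period map}

The reduced space of $\FM_g$ is the moduli stack of spin curves, and the odd
cotangent space at $(C,L)$ is $V$. Assume $h^0(C,L)=0$, and let
$\theta_1,\dots,\theta_{2g-2}$ be the odd members of a local coordinate system
at $(C,L)$. For $f\in I_g$, the function $\widetilde p^{\,*}f$ is even and
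vanishes on the reduced space. Therefore
\begin{equation}\label{eq:expansion}
\widetilde p^{\,*}f=\sum_{i<j}M_{ij}\theta_i\theta_j
+(\text{terms of degree at least $4$ in the }\theta_i),
\end{equation}
where $M$ is a skew matrix of functions of the even coordinates. The value of
$M$ at $(C,L)$ represents an element of $\wedge^2V$ that does not depend on the
coordinates.

\begin{theorem}[{\cite[Theorem~6.5]{CV}}]\label{thm:codifferential}
Let $h^0(C,L)=0$, let $f\in I_g$ be defined near the period matrix $\tau$ of
$C$, and put $q=df_\tau\in I_2(K_C)$. Up to a nonzero normalizing constant,
the value of $M$ at $(C,L)$ is the matrix of the bivector $sq$.
\end{theorem}

Codogni and Viviani state the dual form, for the differential of
$\widetilde p$ on the bosonic quotient of supermoduli space. The statement
above is its transpose, restricted to conormal vectors. It expresses the
formula of D'Hoker and Phong \cite{DP} for the super period matrix; see also
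\cite[Section~8.3]{W}.

\section{The rank on a cyclic trigonal curve is 6}\label{sec:rank}

Let $C$ be the curve with affine equation
\[
y^3=x^5-1.
\]
The map $x:C\to\mathbf P^1$ has degree $3$. It is totally ramified over the
fifth roots of unity and over infinity, and unramified elsewhere, so $C$ has
genus $4$. At the point $\infty\in C$, the functions $x$ and $y$ have poles of
orders $3$ and $5$, and $\eta=dx/y^2$ has divisor $6\infty$. Thus
$\eta,x\eta,x^2\eta,y\eta$ are holomorphic. Their ratios include $x$ and $y$,
so $C$ is not hyperelliptic. The tensor
\[
q=x^2\eta\boxtimes\eta-2\,x\eta\boxtimes x\eta+\eta\boxtimes x^2\eta
\]
has values
\begin{equation}\label{eq:quadric}
q(u,v)=\bigl(x(u)-x(v)\bigr)^2\eta(u)\eta(v),
\end{equation}
so it lies in $I_2(K_C)$.

\begin{proposition}\label{prop:rank}
For every theta characteristic $L$ on this curve with $h^0(C,L)=0$, the
bivector $sq$ has rank $6$.
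\end{proposition}

\begin{proof}
Consider the two unramified fibers
\[
D=x^{-1}(0)=u_1+u_2+u_3,
\qquad
D'=x^{-1}(-1)=v_1+v_2+v_3 .
\]
At each of these six points, trivialize the fiber of $L$ by a square root of
$\eta$. By \eqref{eq:quadric}, $q$ takes the value $0$ at two points of the same
fiber, and the value $1$ at two points of different fibers. Moreover, $s$ is
regular off the diagonal, and $sq$ vanishes on the diagonal because it is skew.
The matrix of values of $sq$ at the six points is therefore
\[
\begin{pmatrix}0&S\\-S^t&0\end{pmatrix},
\qquad S_{ij}=s(u_i,v_j).
\]
By \eqref{eq:evaluation}, it is enough to show that $S$ is invertible.

Suppose $Sc=0$ with $c\in\mathbb C^3$. The meromorphic section
\[
\psi=\sum_{j=1}^3c_j\,s(\,\cdot\,,v_j)
\]
of $L$ vanishes on $D$, has at most simple poles on $D'$, and has no other
poles. The function $(x+1)/x$ has divisor $D'-D$, so
\[
\frac{x+1}{x}\,\psi\in H^0(C,L)=0 .
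\]
Hence $\psi=0$. But $\psi$ has a pole at $v_j$ whenever $c_j\neq0$, so $c=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The passage from ranks to ideals is the standard one used in \cite{FKP,DN,S}.

\begin{lemma}\label{lem:criterion}
One has $(I_g)^g\subset\widetilde I_g$. If $\rk(sq)=2g-2$ for some
nonhyperelliptic spin curve $(C,L)$ with $h^0(C,L)=0$ and some
$q\in I_2(K_C)$, then $(I_g)^{g-1}\not\subset\widetilde I_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, the pullback of a product of $g$ elements of $I_g$
involves only terms of degree at least $2g$ in $2g-2$ odd variables. It is
therefore zero.

For the second assertion, use Section~\ref{subsec:classical} to choose
$f\in I_g$ with $df_\tau=q$. By \eqref{eq:expansion} again,
\[
\widetilde p^{\,*}(f^{g-1})
=(g-1)!\,\operatorname{Pf}(M)\,\theta_1\cdots\theta_{2g-2}.
\]
Theorem~\ref{thm:codifferential} shows that $M$ is invertible at $(C,L)$. Its
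Pfaffian is thus nonzero, and $f^{g-1}\notin\widetilde I_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ and $q$ as in Section~\ref{sec:rank}. By Section~\ref{subsec:spin},
there is a theta characteristic $L$ on $C$ with $h^0(C,L)=0$.
Proposition~\ref{prop:rank} gives $\rk(sq)=6$, and Lemma~\ref{lem:criterion}
applies.
\end{proof}

The generic form of the result in \cite{DN} follows as well. Over the
nonhyperelliptic spin curves of genus $4$ with $h^0(C,L)=0$, the spaces
$I_2(K_C)$ form a line bundle, and $\rk(sq)=6$ is a Zariski open condition. The
moduli stack of even spin curves is irreducible \cite{C}. So the rank is $6$,
and $\widetilde p^{\,*}(f^3)\neq0$ for a local equation $f$ of the Jacobian
locus, at a general even spin curve.

\section{Other curves and higher genus}\label{sec:further}

Let $C$ have genus $g\geq4$, and let $A,B$ be basepoint-free line bundles of
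degree $g-1$ with $A\otimes B=K_C$. Choose sections $a_0,a_1$ of $A$ with no
common zero, and sections $b_0,b_1$ of $B$ with no common zero. Then
\[
q=(a_0\boxtimes a_1-a_1\boxtimes a_0)(b_0\boxtimes b_1-b_1\boxtimes b_0)
\]
is a nonzero element of $I_2(K_C)$. The quadric \eqref{eq:quadric} is the case
$A=B=\OO_C(3\infty)$.

\begin{proposition}\label{prop:formula}
For every theta characteristic $L$ with $h^0(C,L)=0$,
\[
\rk(sq)=2g-2-2\,h^0(C,L\otimes B\otimes A^{-1}).
\]
\end{proposition}

\begin{proof}
A change of basis in either pencil only rescales $q$. We may therefore assume
that the zero divisors $D=\sum u_i$ of $a_0$ and $D'=\sum v_j$ of $b_0$ are
reduced and disjoint. Evaluate at the $2g-2$ points of $D+D'$. The matrix $E$
in \eqref{eq:evaluation} is invertible, since its kernel is
\[
H^0\bigl(C,L^3(-D-D')\bigr)\cong H^0(C,L)=0 .
\]
The first factor of $q$ vanishes on $D\times D$ and the second on
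$D'\times D'$. As before, the two diagonal blocks in the matrix of values of
$sq$ are zero. Further,
\[
q(u_i,v_j)=-(a_1b_0)(u_i)\cdot(a_0b_1)(v_j),
\]
and both factors are nonzero. So the upper right block is obtained from
$S=\bigl(s(u_i,v_j)\bigr)$ by rescaling rows and columns, and
$\rk(sq)=2\rk S$.

Since $h^0(C,L)=0$, a section of $L(D')$ is determined by its polar parts.
The sections $s(\,\cdot\,,v_j)$ therefore form a basis of $H^0(C,L(D'))$. In
this basis $S$ is the matrix of restriction to $D$, so
$\ker S\cong H^0(C,L(D'-D))$.
\end{proof}

On any nonhyperelliptic curve of genus $4$ we may take for $A,B$ the two
trigonal line bundles, which may coincide. Then $q$ spans $I_2(K_C)$, and the
proposition says exactly where the rank drops below $6$.

\begin{corollary}[\cite{FKP,S,DN}]
For every $g\geq4$, the least $d$ with $(I_g)^d\subset\widetilde I_g$ is $g$.
\end{corollary}

\begin{proof}
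Let $C$ be a general curve of genus $g$. By the Brill--Noether theorem
\cite[Chapter~V]{ACGH}, $W^1_{g-1}(C)$ is nonempty of dimension $g-4$, while
$W^1_{g-2}(C)$ has dimension $g-6$ and is empty for $g<6$. The members of
$W^1_{g-1}(C)$ with a base point thus form a set of dimension at most $g-5$.
Since $A\mapsto K_C\otimes A^{-1}$ is an involution of $W^1_{g-1}(C)$, we can
choose $A$ so that both $A$ and $B=K_C\otimes A^{-1}$ are basepoint-free.

By Proposition~\ref{prop:formula} and Lemma~\ref{lem:criterion}, it remains to
find a theta characteristic $L$ such that neither $L$ nor
$L\otimes B\otimes A^{-1}$ has a section. Let $z\in\mathbb C^g$ represent
$B\otimes A^{-1}$ in the Jacobian. By Riemann's theorem on the theta divisor,
we need a half-integer characteristic $\delta$ with
$\vartheta[\delta](0,\tau)\,\vartheta[\delta](z,\tau)\neq0$. For
$\epsilon\in\{0,1\}^g$, the addition formula for theta functions gives
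\[
\vartheta[0,\tfrac\epsilon2](0,\tau)\;\vartheta[0,\tfrac\epsilon2](z,\tau)
=\sum_{\sigma\in\{0,1\}^g}(-1)^{\epsilon\cdot\sigma}\,
\vartheta[\tfrac\sigma2,0](z,2\tau)^2 .
\]
The matrix $\bigl((-1)^{\epsilon\cdot\sigma}\bigr)$ is invertible. If the left
side vanished for all $\epsilon$, then every
$\vartheta[\tfrac\sigma2,0](z,2\tau)$ would vanish, and $z/2$ would be a base
point of $|2\Theta|$. This is impossible, since $|2\Theta|$ is basepoint-free.
\end{proof}

\end{document}
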